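\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\begin{document}
\title{\bf Does decoherence keep a bistable system classical for all times?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Decoherence is known to restore classical motion far beyond the Ehrenfest time once the accompanying diffusion satisfies $D\gg\hbar^{4/3}$. We prove that a much stronger condition is needed if the agreement is to last. We consider a particle in a double well, in any dimension, under the time-independent Lindblad equation of quantum Brownian motion, for which $D$ is proportional to the temperature $T$. Its Wigner function is determined \emph{uniformly in time} as $T\to0$ with $\lambda=\hbar^2/T^3$ bounded. It follows a two-state rate equation in which Kramers' rates are multiplied by explicit factors $\mathrm{e}^{\lambda I_j}$. In consequence
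\begin{enumerate}
\item the quantum and classical distributions agree in $L^1$ at all times if $D\gg\hbar^{2/3}$, whereas
\item for $D\asymp\hbar^{2/3}$ they disagree about the probability of finding the particle in a given well, and for large $\lambda$ their stationary states can be concentrated in \emph{opposite} wells.
\end{enumerate}
Thus $2/3$ is the sharp exponent for a permanent classical limit of these systems. The crossover between the two regimes is obtained in closed form.
\end{abstract}
PACS numbers: 03.65.Sq, 03.65.Yz, 05.40.Jc
\newpage

\section{Introduction}
Hern\'andez, Ranard, and Riedel have condensed the present understanding of the classical limit into the title ``The threshold for quantum-classical correspondence is $D\sim\hbar^{4/3}$'' \cite{hrr3}. Here $D$ is the strength of the phase space diffusion caused by the environment, in units set by the Hamiltonian. Two theorems support this statement. First, expectation values computed from a Lindblad equation and from the associated Fokker-Planck equation differ by $O(t(\hbar^2D^{-3/2}+\hbar^{1/2}))$ \cite{hrr1,hrr2}; see \cite{gz,li,smith} for related estimates. Second, for $D\ll\hbar^{4/3}/\log(1/\hbar)$ there is a time-dependent Hamiltonian for which they differ by a fixed amount \cite{hrr3}. The upper bound, however, grows with $t$. It does not tell us whether the two theories agree about a lifetime or about a stationary state.

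The question behind this is whether classical mechanics (ClM) is a limiting case of quantum mechanics (QM). Kr\"uger \cite{krueger} has argued that it is not. But he exhibits no observable whose quantum and classical values provably stay apart as $\hbar\to0$. His coherent state with a surviving quantum potential, for instance, has a Wigner function which obeys Liouville's equation exactly. Nor does he give a quantitative answer to the objection that decoherence \cite{jz} repairs the limit.

We shall prove a version of his claim which withstands this objection. The Hamiltonian is of the ordinary form and independent of time, the observable only asks which well is occupied, and the decoherence is far above the threshold $\hbar^{4/3}$. We shall also find the exact point at which the claim ceases to hold for these systems. The ingredients absent from \cite{hrr3} are friction and the exponentially long time which a barrier crossing takes.

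Section 2 presents the model and the theorem. Section 3 contains the proof, except for one lemma on classical diffusions which is proved in Appendix A. In Section 4 the threshold is deduced, and Section 5 relates it to earlier work on escape rates. The last section states what does and what does not follow.

\section{Classical Brownian motion - a limit of quantum Brownian motion?}
Let $z=(x,p)\in\mathbb{R}^{2d}$ and $H=|p|^2/2+V(x)$, with a real potential
\begin{equation}
V(x)=\tfrac12\,x\cdot\Omega^2x+\int \mathrm{e}^{ik\cdot x}\,d\nu(k).\label{V}
\end{equation}
The matrix $\Omega^2$ is positive definite, and $\nu$ is a finite complex measure of compact support. A parabola plus a trigonometric polynomial is an example. We assume that $V$ is a \emph{double well}: it has exactly three critical points, all nondegenerate, namely two minima $x_1,x_2$ and a saddle $x_0$ whose Hessian has a single negative eigenvalue $-\omega^2$. We write $z_j=(x_j,0)$, $V_j=V(x_j)$, and arrange that $V_2\le V_1=0$. The barrier is $\Delta=V_0$. By Morse theory $\{V<\Delta\}$ has two components, the wells, which touch at $x_0$ from opposite sides.

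With $\dot A=(i/\hbar)[\hat H,A]$ the master equation reads
\begin{equation}
\dot\rho=-\frac i\hbar[\hat H,\rho]-\sum_A g_A\Big(\frac{T}{\hbar^2}[A,[A,\rho]]+\frac{i}{2\hbar}[A,\{\dot A,\rho\}]+\frac1{16T}[\dot A,[\dot A,\rho]]\Big).\label{ME}
\end{equation}
Here $A$ runs through the components of $\hat x$, with $g_A=\gamma>0$, and those of $\hat p$, with $g_A=\alpha\ge0$. This is the Lindblad equation with the operators $\hbar^{-1}\sqrt{2g_AT}\,(A+i\hbar\dot A/4T)$ and the Hamiltonian $\hat H+\sum g_A\{A,\dot A\}/4$. For $\alpha=0$ it is the standard completely positive form of the Caldeira-Leggett equation \cite{cl,bp}. We admit $\alpha>0$ in order to include diffusion of strength $D\asymp T$ in \emph{every} direction of phase space.

To pass to the Wigner function put $\partial_k=k\cdot\nabla_p$. Multiplication of $\rho$ by $\mathrm{e}^{ik\cdot\hat x}$ from the left or right becomes $\mathrm{e}^{ik\cdot x}\mathrm{e}^{\mp\hbar\partial_k/2}$. We expand by Taylor's formula, whose remainders are the averages of momentum shifts
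\begin{equation}
S_n=\int_{-1/2}^{1/2}n(1-2|s|)^{n-1}\,\mathrm{e}^{s\hbar\partial_k}\,ds,\qquad n=1,2,3.\label{S}
\end{equation}
The result is exact:
\begin{equation}
\partial_tW=\mathcal KW+\frac{\hbar^2}{16T}\big(\gamma\nabla_x^2+\alpha\,\mathcal B\cdot\mathcal B\big)W+\mathcal MW,\tag{Q}
\end{equation}
where $\beta=(p-\alpha\nabla V,\,-\nabla V-\gamma p)$, $G=\mathrm{diag}(\alpha 1_d,\gamma 1_d)$, and
\begin{align*}
\mathcal KW&=-\nabla\cdot(\beta W)+T\,\nabla\cdot G\nabla W,\\
\mathcal B&=\Omega^2\nabla_p-\int d\nu(k)\,k\,\mathrm{e}^{ik\cdot x}S_1\partial_k,\\
\mathcal M&=i\hbar^2\int d\nu(k)\Big(\frac1{24}\,\mathrm{e}^{ik\cdot x}S_3\partial_k^3+\frac\alpha8\,(k\cdot\nabla_x)\circ\mathrm{e}^{ik\cdot x}S_2\partial_k^2\Big).
\end{align*}
For fixed $\hbar$ and $T$ this is a nondegenerate Ornstein-Uhlenbeck equation plus a first-order operator whose coefficients are bounded superpositions of shifts. By Duhamel's formula it has a unique solution in $L^2$, which is therefore the Wigner function of $\rho_t$.

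There are two candidates for the classical counterpart.
\begin{itemize}
\item[(FP)] Drop $\mathcal M$ and replace $\mathcal B$ by $V''\nabla_p$. This is the Fokker-Planck equation which the prescription of \cite{hrr2} assigns to (\ref{ME}).
\item[(K)] Keep $\mathcal K$ only. This equation contains no $\hbar$ and has the stationary solution $\mathrm{e}^{-H/T}$. For $\alpha=0$ it is Kramers' equation \cite{kramers}.
\end{itemize}
The three equations will differ only through the functions
\begin{equation}
\begin{split}
F^{K}&=0,\qquad F^{FP}=\tfrac1{16}\big(\gamma|\nabla V|^2+\alpha|V''p|^2\big),\\
F^{Q}&=F^{FP}+\tfrac1{24}V'''[p,p,p]+\tfrac\alpha8V'''[\nabla V,p,p].
\end{split}\label{F}
\end{equation}
Consider the noiseless damped motion, written with reversed momentum:
\begin{equation}
\dot x=-p-\alpha\nabla V,\qquad\dot p=\nabla V-\gamma p.\label{R}
\end{equation}
Since $\dot H=-\nabla H\cdot G\nabla H$, LaSalle's principle shows that every solution tends to one of the $z_j$. The points $z_1,z_2$ are linearly stable. The point $z_0$ is hyperbolic with one unstable eigenvalue, the positive root $\mu$ of $(\mu+\gamma)(\mu-\alpha\omega^2)=\omega^2$. Its unstable manifold consists of two orbits $\zeta_1,\zeta_2$, which end at $z_1,z_2$. For each of the three equations we define
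\begin{equation}
I_j=\int_{-\infty}^\infty F(\zeta_j(t))\,dt,\qquad
\Gamma_j=\frac\mu{2\pi}\sqrt{\frac{\det V''(x_j)}{|\det V''(x_0)|}}\;r_j\,\mathrm{e}^{-\Delta/T},\label{rates}
\end{equation}
where
\[
\lambda=\hbar^2/T^3,\qquad r_j=\mathrm{e}^{\lambda I_j},\qquad\text{except that } r_2=0\text{ if }V_2<0 .
\]
Let $\Gamma=\Gamma_1+\Gamma_2$, and let
\[
n_1(t)=1-n_2(t)=(\Gamma_2+\Gamma_1\mathrm{e}^{-\Gamma t})/\Gamma
\]
be the solution of $\dot n_1=-\Gamma_1n_1+\Gamma_2n_2$ which starts in well 1. Finally, $g_j$ denotes the Gaussian probability density with mean $z_j$ and covariance $T\,H''(z_j)^{-1}$, and $\tau=(\log T)^2$.

\begin{quote}
Theorem: \emph{Fix $V,\gamma,\alpha$, a number $\Lambda$, and a sufficiently small $\sigma>0$. Let $W_t$ solve {\rm(Q)}, {\rm(FP)} or {\rm(K)}, starting from the Gaussian with mean $z_1$ and covariance $\sigma^2T\,1_{2d}$. Then, as $T\to0$, uniformly in $0<\lambda\le\Lambda$:}

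(a) \emph{For $t\le\tau$ the three solutions differ by $o(1)$ in $L^1$.}

(b) \emph{$\sup_{t\ge\tau}\|W_t-n_1(t)g_1-n_2(t)g_2\|_{L^1}=o(1)$.}

(c) \emph{For small $T$, $W_t$ converges in $L^1$ as $t\to\infty$, and every Gaussian initial state leads to the same limit.}
\end{quote}
The initial state is a mixture of coherent states, because $\sigma^2T\ge\hbar/2$ for small $T$. Note also that $h:=\hbar/T=\sqrt{\lambda T}$ tends to zero. The thermal energy is thus much larger than the level spacing throughout.

\section{Quantum behavior of the well populations}
We treat the three equations together. Constants $C,c>0$ depend on the fixed data only, and $T$ is small. The difficulty is that the flux over the barrier is exponentially small, while (Q) does not preserve positivity. We therefore divide by the Boltzmann factor, compare the quotient with a diffusion over intervals of length $\tau$, and join these intervals by means of the exact continuity equation.

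\subsection{Removing the Boltzmann factor}
The factor has to be modified at infinity, where it would make the shifts unbounded, and in the deeper well. The function $\mathcal H(\xi)=\beta\cdot\xi+\xi\cdot G\xi$ is convex in $\xi$, and $\mathcal H(\nabla H)=0$. The field $\beta$ is a stable linear field plus a bounded one. Let $z\cdot\Sigma z$ be a strict Lyapunov form of the linear part. Then $\psi=(1+z\cdot\Sigma z)^{1/2}$ satisfies $\mathcal H(\nabla\psi)\le-1$ outside some ball.

Choose $L\ge\Delta+1$ with $H\le L$ on this ball. Let $\Xi$ be smooth and concave, with $\Xi(s)=s$ for $s\le L$ and $\Xi$ constant for $s\ge L+1$. Let $\kappa$ be smooth, with $-1<\kappa'\le0$, $\kappa=-V_2$ near $V_2$, and $\kappa=0$ on $[\Delta/2,\infty)$. Put
\[
\varphi=\psi+\Xi(H-\psi)+\kappa(H)\,1_{\{x\in\text{well }2\}},\quad
q=-\mathcal H(\nabla\varphi),\quad b=-\beta-2G\nabla\varphi .
\]
Where $\Xi'<1$, convexity gives $q\ge1-\Xi'$. Where $\kappa'\ne0$ in well 2, we have $q=-\kappa'(1+\kappa')\nabla H\cdot G\nabla H$. Elsewhere $\nabla\varphi=\nabla H$ and $q=0$. Hence:
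\begin{enumerate}
\item[(i)] $\varphi\ge0$ vanishes only at $z_1,z_2$, grows linearly, has bounded derivatives of all orders $\ge1$, and $\varphi\ge\min(H,\Delta+1)$.
\item[(ii)] $q\ge0$, and $q\ge1$ outside a compact set. Wherever $q=0$ we have $G\nabla\varphi=G\nabla H$, so that $b$ equals the field (\ref{R}).
\item[(iii)] $\varphi=H$ near the closure of $\zeta_1$, and $\varphi=H-V_2$ near $z_2$. If $V_2=0$, then $\varphi=H$ near the closure of $\zeta_2$. If $V_2<0$, then $q$ is positive somewhere on $\zeta_2$.
\end{enumerate}
We set $u=\mathrm{e}^{\varphi/T}W$ and write its equation as $\partial_tu=\mathcal Lu$. Let $\tilde\alpha=\alpha+\gamma\lambda T/16$ for (Q) and (FP), and $\tilde\alpha=\alpha$ for (K). Put $\tilde G=\mathrm{diag}(\tilde\alpha1_d,\gamma1_d)$ and $\tilde b=-\beta-2\tilde G\nabla\varphi=b+O(T)$. For a weight $\theta>0$ with $|\nabla\theta|\le C\theta/\sqrt T$ define
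\[
\tn u_\theta^2=\int\theta^2\big(|u|^2+T\,\nabla\bar u\cdot\tilde G\nabla u\big)\,dz .
\]
\begin{quote}
Lemma 1: \emph{We have $\mathcal L=\mathcal L_0+\mathcal R$, where
\begin{equation}
\mathcal L_0=T\,\nabla\cdot\tilde G\nabla+\tilde b\cdot\nabla-q/T+\Theta .
\end{equation}
The function $\Theta$ is uniformly bounded and equals $\lambda F$ wherever $\varphi-H$ is locally constant, and
\begin{equation}
\Big|\int v\,\mathcal Ru\,dz\Big|\le C\sqrt T\;\tn v_{1/\theta}\,\tn u_\theta .\label{form}
\end{equation}}
\end{quote}
\emph{Proof.} Conjugating $\mathcal K$ and the term with $\nabla_x^2$ gives
\[
T\nabla\cdot\tilde G\nabla+\tilde b\cdot\nabla-\frac qT+\frac{\tilde\alpha-\alpha}T|\nabla_x\varphi|^2-\nabla\cdot(\beta+G\nabla\varphi)+O(T),
\]
where the last term is a function. The divergence is bounded, and it vanishes where $\varphi-H$ is locally constant.

For the other terms fix $k$ and put $\eta=\partial_k\varphi$. Conjugation turns $T\partial_k$ into $N=T\partial_k-\eta$. It multiplies each shift in (\ref{S}) by a function $1+O(h)$. The shifts have length $O(\hbar)\ll\sqrt T$, so they are bounded in the norms $\|\theta^{\pm1}\cdot\|_{L^2}$. Let $S$ be the conjugate of $S_n$. It is bounded, it commutes with $N$, and
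\begin{equation}
\|\theta(S-1)u\|_{L^2}+\|\theta\,T\partial_ku\|_{L^2}\le C\sqrt T\,\tn u_\theta ,\label{small}
\end{equation}
because $h\le C\sqrt T$. For $n=2,3$ an integration by parts in (\ref{S}) shows that $\hbar S_n\partial_k$ is a superposition of shifts with bounded total weight. Thus $SN$ has norm at most $C/h$.

The conjugate of $\hbar^2S_3\partial_k^3$ is $\lambda$ times
\[
N(SN)N=\eta\,SN\eta-T\partial_k\,SN\eta-\eta\,NS\,T\partial_k+T\partial_k(SN)T\partial_k .
\]
We estimate these four terms in the sense of (\ref{form}). By (\ref{small}) the first is $-\eta^3+O(\sqrt T)$. The second is $O(\sqrt T)$, after $T\partial_k$ has been moved onto $v$. So is the third, after $N$ has been moved onto $\eta v$. The fourth is $O(T/h)$, and $\lambda T/h=h$. The total is $-\lambda\eta^3+O(\sqrt T)$.

The second part of $\mathcal M$ occurs only for $\alpha>0$, and then the norms control $x$-derivatives as well. The same expansion applies, with the left factor $N$ replaced by $(Tk\cdot\nabla_x-k\cdot\nabla_x\varphi)\circ\mathrm{e}^{ik\cdot x}$. After integration over $k$, the conjugate of $\mathcal M$ is
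\[
\frac\lambda{24}V'''[\nabla_p\varphi,\nabla_p\varphi,\nabla_p\varphi]+\frac{\alpha\lambda}8V'''[\nabla_x\varphi,\nabla_p\varphi,\nabla_p\varphi]+O(\sqrt T).
\]
Finally, by (\ref{small}), the conjugate of $T\mathcal B$ and its transpose both act as multiplication by $-V''\nabla_p\varphi$, up to $C\sqrt T\,\tn\cdot$ in the weighted $L^2$ norms. The same holds for $TV''\nabla_p$. So the remaining term is $\alpha\lambda|V''\nabla_p\varphi|^2/16+O(\sqrt T)$. Comparison with (\ref{F}) completes the proof. $\Box$

\subsection{Comparison with a diffusion}
Let $Q_t=\mathrm{e}^{t\mathcal L}$ and $P_t=\mathrm{e}^{t\mathcal L_0}$. The second evolution is positive. By the Feynman-Kac formula,
\begin{equation}
P_tf(z)=\mathbb E_z\Big[\mathrm{e}^{\int_0^t(\Theta-q/T)(Z_s)ds}f(Z_t)\Big],\qquad dZ=\tilde b(Z)\,dt+(2T\tilde G)^{1/2}dB,\label{FK}
\end{equation}
where $B$ is a Brownian motion. We measure $u$ by its largest mean square on a thermal cell:
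\[
\|u\|_*=\sup_z\,T^{-d/2}\|\theta_zu\|_{L^2},\qquad\theta_z(z')=(1+|z'-z|^2/T)^{-d}.
\]
Clearly $\|u\|_*\le C\|u\|_\infty$.
\begin{quote}
Lemma 2: \emph{For $t\le1$ we have $\|P_t\|_*\le C$ and $\|Q_t-P_t\|_*\le C\sqrt T$. For some fixed $t_0\in(0,1]$, $\|P_{t_0}u\|_\infty\le C\|u\|_*$.}
\end{quote}
\emph{Proof.} Let $\theta=\theta_{z(t)}$, where $\dot z=-\tilde b(z)$ and the final point is arbitrary. Since $\tilde b$ is uniformly Lipschitz, $|\partial_t\theta-\tilde b\cdot\nabla\theta|\le C\theta$. If $\partial_te=\mathcal L_0e+\mathcal Ru$, integration by parts, $q\ge0$, and (\ref{form}) with $v=\theta^2e$ give
\[
\frac d{dt}\|\theta e\|_{L^2}^2+\tn e_\theta^2\le C\|\theta e\|_{L^2}^2+C\sqrt T\,\tn e_\theta\tn u_\theta .
\]
Take first $e=u=Q_tu_0$. By Gronwall's lemma $\|\theta u\|_{L^2}^2$ and $\int_0^1\tn u_\theta^2dt$ are at most $CT^d\|u_0\|_*^2$. Take next $e=(Q_t-P_t)u_0$, with the same $u$. We obtain $\|\theta e\|_{L^2}^2\le CT^{d+1}\|u_0\|_*^2$. This proves the first two claims.

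For the third, note that $\tilde b=(-p,0)+\tilde G^{1/2}a$ with $a$ uniformly Lipschitz. Let $\bar z_t$ be the orbit of $\tilde b$ from $z$, and $Y=(Z-\bar z)/\sqrt T$. By Girsanov's theorem the law of $Y$ has a density with respect to that of the Gaussian process $dY=(-Y^p,0)\,dt+(2\tilde G)^{1/2}dB$. Under the Gaussian law the second moment of this density is at most $(\mathbb E\exp(C\int_0^{t_0}|Y|^2dt))^{1/2}$, which is bounded for small $t_0$. The Gaussian covariance at time $t_0$ is bounded above and below, even if $\tilde\alpha=0$. The Cauchy-Schwarz inequality now yields
\[
|P_{t_0}u(z)|^2\le C\int|u(\bar z_{t_0}+\sqrt Ty)|^2\,\mathrm{e}^{-c|y|^2}dy\le C\|u\|_*^2 .\qquad\Box
\]

Near the saddle write $z=z_0+\sqrt Ty$. Let $y_x,y_p$ be the position and momentum components of $y$ along the negative direction of $V''(x_0)$, oriented towards well 2. The unstable coordinate of (\ref{R}) is $\ell\cdot y=\ell_xy_x+\ell_py_p$, where
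\begin{equation}
\omega^2(\alpha\ell_x-\ell_p)=\mu\ell_x,\qquad-\ell_x-\gamma\ell_p=\mu\ell_p .\label{ell}
\end{equation}
We normalize by $\ell_x>0$ and $\ell\cdot G\ell=\mu$. Then $\ell\cdot y>0$ at the beginning of $\zeta_2$. Eqs.~(\ref{ell}) imply $\ell\cdot G\ell=\mu(\ell_x^2/\omega^2-\ell_p^2)$, so that
\begin{equation}
\ell_x^2=\omega^2(1+\ell_p^2).\label{ell2}
\end{equation}
Let $\Phi$ be the standard normal distribution function.
\begin{quote}
Lemma 3: \emph{For $t\le\tau$, $\|P_tf\|_\infty\le C\|f\|_\infty$. There are uniformly bounded functions $w_1,w_2$ such that
\begin{equation}
\Big\|P_{\tau-t_0}f-\sum_jw_j\int fg_j\,dz\Big\|_\infty=o(1)\|f\|_\infty .\label{rank}
\end{equation}
Locally uniformly in $y$, and for $i,j\in\{1,2\}$,
\begin{align}
w_j(z_i+\sqrt Ty)&=\delta_{ij}+o(1),\label{wmin}\\
w_j(z_0+\sqrt Ty)&=r_j\,\Phi\big((-1)^j\ell\cdot y\big)+o(1).\label{wsad}
\end{align}}
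\end{quote}
[The proof is given in Appendix A.]

Lemmas 2 and 3 show that $\|P_t\|_*\le C$ for $t\le\tau$. Cut $[0,t]$ into $\lceil\tau\rceil$ steps of length $s$ and use $Q_t-P_t=\sum_iP_{t-(i+1)s}(Q_s-P_s)Q_{is}$. Since $\tau\sqrt T\to0$, we conclude that
\begin{equation}
\|Q_t\|_*\le C,\qquad\|Q_t-P_t\|_*\le C\tau\sqrt T\qquad(t\le\tau).\label{QP}
\end{equation}
For any solution with $u_0\in L^2$ and any $t\ge\tau$ we apply (\ref{rank}) to $f=P_{t_0}u_{t-\tau}$. This gives numbers $a_j=a_j(t)$ with
\begin{equation}
\|u_t-a_1w_1-a_2w_2\|_*=o(1)\|u_{t-\tau}\|_*,\qquad|a_j|\le C\|u_{t-\tau}\|_* .\label{two}
\end{equation}
The $o(1)$ depends neither on $t$ nor on the solution.

\subsection{The flux over the barrier}
Choose a smooth function $s(x)$ with bounded derivatives which equals $\sqrt Ty_x$ near $x_0$. Apart from $x_0$, it shall be negative on the closure of well 1 and positive on that of well 2. Let $\chi_0$ be smooth, equal to 1 on $(-\infty,-1]$ and to 0 on $[1,\infty)$. With $\chi=\chi_0(s/\sqrt T)$ define
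\[
m_1=\int\chi W_t\,dz,\qquad m_2=\int(1-\chi)W_t\,dz,\qquad\mathcal N(t)=T^d\|u_t\|_* .
\]
By (i) and (iii),
\begin{equation}
\mathrm{e}^{-\varphi/T}\le C\sum_{j=1,2}\mathrm{e}^{-c|z-z_j|/\sqrt T},\qquad\|\mathrm{e}^{-\varphi/T}v\|_{L^1}\le CT^d\|v\|_* .\label{L1}
\end{equation}
Together with (\ref{wmin}) this gives $\mathrm{e}^{-\varphi/T}w_j=\mathcal Z_jg_j+o(T^d)$ in $L^1$, where $\mathcal Z_j=(2\pi T)^d/\sqrt{\det V''(x_j)}$. Hence (\ref{two}) implies $m_j=\mathcal Z_ja_j+o(1)\mathcal N(t-\tau)$ and
\begin{align}
\|W_t-m_1g_1-m_2g_2\|_{L^1}&\le o(1)\,\mathcal N(t-\tau),\label{E1}\\
\mathcal N(t)&\le C(|m_1(t)|+|m_2(t)|)+o(1)\,\mathcal N(t-\tau).\label{E2}
\end{align}

The terms containing $\mathcal B$, $V''\nabla_p$ or $\mathcal M$ vanish upon integration over $p$. So $m_1+m_2$ is conserved and, \emph{without any approximation},
\begin{equation}
\dot m_1=\int\big[(p-\alpha\nabla V)\cdot\nabla_x\chi+\tilde\alpha T\,\nabla_x^2\chi\big]\,\mathrm{e}^{-\varphi/T}u_t\,dz.\label{flux}
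\end{equation}
Substitute $z=z_0+\sqrt Ty$. On the support of the bracket $|s|\le\sqrt T$, and there (i) gives $(\varphi-\Delta)/T\ge c|y|-C$. The bracket is $O(1+|y|)$. By dominated convergence its product with $\mathrm{e}^{-(\varphi-\Delta)/T}$ tends to
\[
K(y)=\big[(y_p+\alpha\omega^2y_x)\chi_0'(y_x)+\alpha\chi_0''(y_x)\big]\,\mathrm{e}^{-y\cdot H''(z_0)y/2}
\]
in $L^2$ with any polynomial weight. It follows that
\[
\dot m_1=T^d\mathrm{e}^{-\Delta/T}\Big(\int K(y)\,u_t(z_0+\sqrt Ty)\,dy+o(1)\|u_t\|_*\Big).
\]
In particular $|\dot m_1|\le C\Gamma\mathcal N(t)$ at all times, since $\Gamma\asymp\mathrm{e}^{-\Delta/T}$.

The function $K$ is a sum of a $y_p$-derivative and a $y_x$-derivative, so $\int K\,dy=0$. In $\int K\,\Phi(\ell\cdot y)\,dy$ the transverse variables contribute the factor $(2\pi)^{d-1}\omega/\sqrt{|\det V''(x_0)|}$. After integration by parts the remaining factor is
\begin{multline*}
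\frac{\ell_p-\alpha\ell_x}{\sqrt{2\pi}}\iint\chi_0'(y_x)\,\mathrm{e}^{(\omega^2y_x^2-y_p^2-(\ell\cdot y)^2)/2}\,dy_p\,dy_x\\
=\frac{\ell_p-\alpha\ell_x}{\sqrt{1+\ell_p^2}}\int\chi_0'(y_x)\,dy_x=\frac\mu\omega ,
\end{multline*}
where (\ref{ell2}) and (\ref{ell}) have been used. We insert (\ref{two}) and (\ref{wsad}), express $a_j$ by $m_j$, and arrive at
\begin{equation}
|\dot m_1+\Gamma_1m_1-\Gamma_2m_2|\le o(1)\,\Gamma\,\mathcal N(t-\tau)\qquad(t\ge\tau).\label{E3}
\end{equation}
The error is small \emph{relative to} the exponentially small rate. This is why it does not accumulate.

\subsection{Passage to all times}
Take $\sigma$ so small that $\varphi\le|z-z_1|^2/4\sigma^2$, which is possible by (i). Then $T^du_0(z_1+\sqrt Ty)$ is bounded by $C\mathrm{e}^{-|y|^2/4\sigma^2}$ and converges uniformly to a Gaussian $v_0(y)$. In particular $\mathcal N(0)\le C$.

Let $\mathcal N^*(t)=\sup_{s\le t}\mathcal N(s)$, which is finite by (\ref{QP}). We have $m_1+m_2=1$ and $m_1(0)=1+o(1)$. The interval $[0,\tau]$ changes $m_1$ by $O(\Gamma\tau)=o(1)$. Integrating (\ref{E3}) with the factor $\mathrm{e}^{\Gamma t}$ gives
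\[
|m_1(t)-n_1(t)|\le o(1)(1+\mathcal N^*(t)).
\]
Now (\ref{E2}) and (\ref{QP}) yield $\mathcal N^*\le C+o(1)\mathcal N^*$. So $\mathcal N$ is bounded uniformly in $t$ and $T$, and (\ref{E1}) proves part (b).

For (c) consider a solution of total mass zero, and put $\mathcal N^\sharp(t)=\sup_{s\le t}\mathrm{e}^{\Gamma s/2}\mathcal N(s)$. From (\ref{E3}) with $m_2=-m_1$ we get
\[
\mathrm{e}^{\Gamma t/2}|m_1(t)|\le C\mathcal N(0)+o(1)\mathcal N^\sharp(t).
\]
Then (\ref{E2}) gives $\mathcal N(t)\le C\mathrm{e}^{-\Gamma t/2}\mathcal N(0)$. Applied to $W_{t+s}-W_t$ with $0\le s\le1$, this proves convergence. Applied to the difference of two solutions with Gaussian initial data, it proves that the limits coincide.

For (a) we may replace $Q_t$ by $P_t$, by (\ref{QP}) and (\ref{L1}). Case 1 of Appendix A shows that, uniformly for $t\le\tau$ and bounded $y$,
\[
T^dP_tu_0(z_1+\sqrt Ty)=\mathbb E_y\,v_0(Y_t)+o(1),\qquad T^dP_tu_0(z_2+\sqrt Ty)=o(1).
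\]
Here $Y$ is an Ornstein-Uhlenbeck process which is the same for all three equations. Since $T^dP_tu_0$ is bounded, (\ref{L1}) gives (a). The theorem is proved.

\section{Recovering and losing the classical limit}
For $\alpha=0$ the integrals $I_j$ have a simple mechanical meaning. Along $\zeta_j$ we have $p=-\dot x$ and $\ddot x+\gamma\dot x+\nabla V=0$. Let
\[
J_j=\int_{-\infty}^\infty|\ddot x|^2\,dt>0
\]
be the integrated squared acceleration of a particle which slides from the saddle into well $j$. The energy balance $\gamma\int|\dot x|^2dt=\Delta-V_j$ gives $\int|\nabla V|^2dt=J_j+\gamma(\Delta-V_j)$. Moreover,
\[
\int V'''[p,p,p]\,dt=2\int V''[\dot x,\ddot x]\,dt=-2\int\ddot x\cdot(\dddot x+\gamma\ddot x)\,dt=-2\gamma J_j .
\]
Therefore
\begin{equation}
I_j^{FP}=\frac{\gamma^2(\Delta-V_j)}{16}+\frac{\gamma J_j}{16},\qquad
I_j^{Q}=\frac{\gamma^2(\Delta-V_j)}{16}-\frac{\gamma J_j}{48}.\label{I}
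\end{equation}
The difference $I_j^{FP}-I_j^Q=\gamma J_j/12$ vanishes for \emph{no} double well. The orbits $\zeta_j$ depend continuously on $\alpha$ and approach their end points exponentially fast. So the $I_j$ are continuous in $\alpha$, and all strict inequalities between them persist for small fixed $\alpha>0$.

\begin{quote}
Corollary: \emph{Let $V$ be any double well of the form {\rm(\ref{V})}, and let $\alpha$ be zero or sufficiently small. As $T\to0$ with $\lambda$ bounded, the solutions of the theorem satisfy
\[
\sup_{t\ge0}\|W_t^Q-W_t^{FP}\|_{L^1}\to0\quad\text{if and only if}\quad T/\hbar^{2/3}\to\infty .
\]
The ``if'' part holds for every $\alpha\ge0$, and also for {\rm(K)}.}
\end{quote}
Indeed, by the theorem the supremum equals $2\sup_t|n_1^Q-n_1^{FP}|+o(1)$. If $\lambda\to0$, the ratios of the nonzero rates tend to 1, and the supremum tends to zero. If $\lambda$ has a positive limit along a subsequence, the two curves converge, as functions of $t\,\mathrm{e}^{-\Delta/T}$, to curves with different initial slopes. The discrepancy is then seen by any fixed bounded smooth function of position which takes different values at $x_1$ and $x_2$.

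If the wells have unequal depths, then $n_1=\mathrm{e}^{-\Gamma_1t}$. Maximizing the difference of two exponentials gives the whole crossover:
\begin{equation}
\sup_{t\ge0}\tfrac12\|W_t^Q-W_t^{FP}\|_{L^1}=(1-r)\,r^{r/(1-r)}+o(1),\qquad r=\mathrm{e}^{-\lambda|I_1^Q-I_1^{FP}|}.\label{cross}
\end{equation}
The right-hand side is read as $o(1)$ if $r=1$. For $\alpha=0$ we have $r=\exp(-\gamma J_1\hbar^2/12T^3)$. The leading term then passes from 0 to 1, the largest possible distance between probability distributions, as $\lambda$ runs from 0 to $\infty$. The same formula holds for (K), with $I_1^K=0$.

If the wells have equal depths, the disagreement can be permanent. For $\alpha=0$, eqs.~(\ref{rates}) and (\ref{I}) give the stationary populations
\begin{equation}
\frac{n_1(\infty)}{n_2(\infty)}=\sqrt{\frac{\det V''(x_2)}{\det V''(x_1)}}\times
\begin{cases}
\mathrm{e}^{+\lambda\gamma(J_1-J_2)/48}&\text{for (Q)},\\
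\mathrm{e}^{-\lambda\gamma(J_1-J_2)/16}&\text{for (FP)},\\
1&\text{for (K)}.
\end{cases}\label{stat}
\end{equation}
Suppose that $J_1>J_2$, and let $\varepsilon>0$. Fix $\lambda$ large and let $\hbar\to0$ with $T=(\hbar^2/\lambda)^{1/3}$. By parts (b) and (c) of the theorem, every coherent state ends up in well 1 with probability greater than $1-\varepsilon$. The Fokker-Planck equation puts it into well 2 with probability greater than $1-\varepsilon$.

Such potentials exist for every $\gamma$. Let $d=1$ and $V_2=0$. Multiplying $\dddot x+\gamma\ddot x+V''\dot x=0$ by $\dot x$ and integrating, we get
\[
J_2=\int V''\dot x^2\,dt\le\frac\Delta\gamma\,\sup_{\text{well }2}V''.
\]
On the other hand, $|\dot x|\le\sqrt{2\Delta}$ and the Cauchy-Schwarz inequality give
\[
J_1+\gamma\Delta=\int V'^2\,dt\ge\frac1{\sqrt{2\Delta}}\Big|\int_{x_1}^{x_0}V'^2\,dx\Big|\ge\frac{\Delta^{3/2}}{\sqrt2\,|x_0-x_1|}.
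\]
So $J_1>J_2$ if well 1 is narrow enough. Take a smooth double well of this shape which equals $x^2/2$ outside a compact set. Convolve $V-x^2/2$ with an approximate identity whose Fourier transform has compact support. Then restore $V_1=V_2=0$ by adding a small constant and a small multiple of a sine which takes different values at the minima. The change is arbitrarily small in $C^2$, so the result is a double well of the form (\ref{V}) with $J_1>J_2$.

By continuity in $\alpha$ the opposite wells are also selected for small $\alpha>0$. In that case \emph{all} eigenvalues of the diffusion matrix are of order $\hbar^{2/3}$, and the quantity $\hbar^2D^{-3/2}$ of \cite{hrr1,hrr2,hrr3} is as small as $O(\hbar)$.

\section{Earlier approaches to rare transitions}
The observation that a diffusion approximation can misjudge rare events is not new. H\"anggi, Grabert, Talkner, and Thomas \cite{hgtt} discussed it for classical master equations. For driven quantum oscillators, where $D\asymp\hbar$, it is known from the work of Dykman and Smelyanskii \cite{ds} and of Drummond and Kinsler \cite{dk}. The recent preprint \cite{sel} appears from its title and references to address this phenomenon too. Its text was not available to me, so I cannot exclude an overlap. The contribution made here is the proof of the rate law (\ref{rates}), uniformly in time, for quantum Brownian motion in a general double well, and hence of both sides of the threshold.

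For (K) the rate is that of Kramers \cite{kramers}; see \cite{hhs} for a rigorous spectral treatment. Bouchet and Reygner \cite{br} found that a non-Gibbsian classical diffusion acquires a prefactor given by an integral along the escape path; see also \cite{ek}. The factor $\mathrm{e}^{\lambda I_j}$ is of this type. Results on diffusions do not apply to (Q), however, which is nonlocal and not positivity preserving. Lemmas 1 and 2 and the exact flux (\ref{flux}) bridge this gap. The description of the exit from a saddle in Appendix A follows ideas of Kifer \cite{kifer} and Bakhtin \cite{bakhtin}.

It is also known that completely positive Brownian motion violates detailed balance \cite{artini}. Eq.~(\ref{stat}) measures a macroscopic consequence: a correction of relative size $(\hbar/T)^2$ is multiplied by an Arrhenius exponent of size $1/T$. Our theorem, like those of \cite{hrr1,hrr2,hrr3}, takes the Lindblad equation as the definition of the open system. It makes no assertion about a non-Markovian bath in exact thermal equilibrium.

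\section{Conclusions}
For quantum Brownian motion in a double well we have proved that
\begin{itemize}
\item the Wigner function is described at all times after an initial relaxation by a two-state equation with the rates (\ref{rates}),
\item the classical limit is uniform in time if $D\gg\hbar^{2/3}$,
\item it fails for a macroscopic observable if $D\asymp\hbar^{2/3}$, so that no weaker lower bound on $D$ can guarantee a permanent classical limit, and
\item the failure can be almost complete and can persist in the stationary state.
\end{itemize}
The scope of the result is limited in the following ways.
\begin{itemize}
\item The friction is fixed, there is a single barrier, and $\lambda$ is bounded. We do not claim the rate law for $T=\hbar^a$ with $a>2/3$.
\item The discrepancy appears after a time of order $\mathrm{e}^{\Delta/T}$. There is no conflict with the threshold $\hbar^{4/3}$ for shorter times.
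\item Nothing follows about the existence of a wavefunction of the universe. QM describes our system consistently, and what breaks down is its classical approximation.
\end{itemize}
R\'esum\'e: Even under strong decoherence ClM need not be the limit of QM at all times. For Brownian motion in a double well the dividing line is $D\sim\hbar^{2/3}$.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}
\section{The weighted diffusion up to time $\tau$}
We prove Lemma 3. The exponential in (\ref{FK}) will be called the weight of a path. It is at most $\mathrm{e}^{Ct}$, so we may assume $1\le t\le\tau$. Unless the starting point is specified, all estimates are uniform in it.

\emph{Negligible paths.} Call a path \emph{regular} if $\sqrt T\,|B_s-B_{s'}|\le T^{1/3}$ whenever $s,s'\le t$ and $|s-s'|\le1$. Irregular paths have probability at most $C\tau\exp(-cT^{-1/3})$. Call a regular path \emph{good} if $\int_0^tq(Z_s)\,ds\le\sqrt T$. The other regular paths have weight at most $\exp(C\tau-T^{-1/2})$. So all paths which are not good contribute $o(1)\|f\|_\infty$ to (\ref{FK}).

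On unit intervals a regular path solves the integral equation of $\dot z=b(z)$ up to $O(T^{1/3})$. Since $b$ grows linearly and $q\ge1$ at infinity, good paths stay in a fixed compact set. By Gronwall's lemma and (ii) they have the following compactness property: \emph{any sequence of time translates of good paths, with $T\to0$, has a subsequence which converges locally uniformly to a solution of {\rm(\ref{R})}.}

\emph{Motion near the equilibria.} Let $M_i$ be the linearization of (\ref{R}) at $z_i$, and let $\mathcal U_i$ be the ball of small fixed radius $\delta$ about $z_i$. In this ball $q=0$, $\Theta=O(|z-z_i|)$, and
\[
\tilde b=M_i(z-z_i)+O\big((|z-z_i|+T)|z-z_i|\big).
\]
Suppose that a regular path stays in $\mathcal U_i$ during $[s,s']$. Apply variation of constants, forwards for the stable components and backwards for the unstable one. The noise integrals are $O(T^{1/3})$, by integration by parts on unit intervals. The remainder is absorbed if $\delta$ is small. We obtain
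\begin{equation}
|Z_v-z_i|\le C\big(|Z_s-z_i|\,\mathrm{e}^{-c(v-s)}+|Z_{s'}-z_i|\,\mathrm{e}^{-c(s'-v)}+T^{1/3}\big),\label{hyp}
\end{equation}
where the middle term is absent for $i=1,2$. Such a visit therefore adds $O(1)$ to $\int|\Theta|\,ds$. The times more than $R$ away from both of its ends add only $O(\mathrm{e}^{-cR})+o(1)$.

\emph{The itinerary.} By (\ref{hyp}) there is $\delta_1>0$ such that a regular path which comes within $\delta_1$ of $z_j$, $j=1,2$, never leaves $\mathcal U_j$. We then call it \emph{trapped}.

There is also $\delta_2\in(0,\delta_1)$ such that a good path which comes within $\delta_2$ of $z_0$ and then leaves $\mathcal U_0$ can remain untrapped only for a bounded time after its exit. Otherwise let $\delta_2,T\to0$ and center the offending paths at their exit times. A limit solves (\ref{R}), is not constant, and stays in $\mathcal U_0$ at all negative times. It is thus a translate of $\zeta_1$ or $\zeta_2$, and these lead to trapping.

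Finally, every good path comes within $\delta_2$ of an equilibrium in bounded time, unless time $t$ is reached first. This follows from compactness, since all solutions of (\ref{R}) converge. Apart from a bounded time, a good path therefore consists of at most one visit to $\mathcal U_0$ and one to $\mathcal U_1$ or $\mathcal U_2$. Its weight is bounded, which proves the first claim of the lemma.

\emph{Escape from the saddle.} From now on $t=\tau-t_0$. Let $\xi=\ell\cdot(Z-z_0)$. As long as $|Z-z_0|\le T^{3/10}$ on $[s,s+v]$, we have
\begin{equation}
\frac{\mathrm{e}^{-\mu v}\xi_{s+v}}{\sqrt T}=\frac{\xi_s}{\sqrt T}+X_v+O(T^{1/10}),\qquad X_v=\int_0^v\mathrm{e}^{-\mu v'}\,\ell\cdot(2\tilde G)^{1/2}dB_{s+v'} .\label{xi}
\end{equation}
The Gaussian martingale $X$ is independent of $\xi_s$, and its variance tends to $1+O(T)$ as $v\to\infty$. A good path which is not trapped at time $t/2$ stays within $CT^{1/3}$ of $z_0$ during $[t/8,t/4]$, by the itinerary and (\ref{hyp}). Then (\ref{xi}) with $s=v=t/8$ confines $X_v$ to an interval of length $O(T^{1/10})$ determined by $\xi_s$. These paths have probability $O(T^{1/10})$ and bounded weight, so they may be discarded.

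Put $t'=3t/4$. Define $w_j(z)$ as the expected weight over $[0,t']$, restricted to paths which are good on this interval and trapped at $z_j$ by time $t/2$. Such paths satisfy $|Z_{t'}-z_j|\le CT^{1/3}$. Because $P_t=P_{t'}P_{t/4}$, eq.~(\ref{rank}) will follow from
\begin{equation}
P_{t/4}f(z)=\int fg_j\,dz+o(1)\|f\|_\infty\qquad\text{for }|z-z_j|\le CT^{1/3}.\label{eq}
\end{equation}

\emph{Equilibration.} Regular paths from such a point stay within $C'T^{1/3}$ of $z_j$ and have weight $1+o(1)$. Compare $Z$ with the linear diffusion which has the same noise and the drift
\[
\big(-p-\tilde\alpha V''(x_j)(x-x_j),\;V''(x_j)(x-x_j)-\gamma p\big).
\]
Within $2C'T^{1/3}$ of $z_j$ the drifts differ by $\tilde G^{1/2}O(T^{2/3})$, because $\tilde\alpha-\alpha\le C\sqrt{\tilde\alpha T}$. By Girsanov's theorem the two processes, stopped on leaving this ball, have relative entropy $O(\tau T^{1/3})$. Their laws thus differ by $o(1)$ in total variation. The linear diffusion is uniformly stable and has the invariant density $g_j$. At time $t/4$ its mean is $z_j+o(\sqrt T)$, and its covariance is that of $g_j$ up to $o(T)$. This proves (\ref{eq}).

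It remains to evaluate $w_j$ for two kinds of starting points.

{\bf Case 1:} The path starts at $z_j+\sqrt Ty$, with $j\in\{1,2\}$ and $y$ bounded. If it is regular, it stays within $CT^{1/3}$ of $z_j$ up to time $\tau$ and has weight $1+o(1)$. This gives (\ref{wmin}). Let $dY=M_jY\,dt+(2G)^{1/2}dB$ with $Y_0=y$. The difference $Z-z_j-\sqrt TY$ solves a stable linear equation whose forcing is $O(T^{2/3})$ on unit intervals. Hence $(Z-z_j)/\sqrt T=Y+o(1)$ up to time $\tau$, as was used in Section 3.4.

{\bf Case 2:} The path starts at $z_0+\sqrt Ty$, with $y$ bounded. Let $v_*$ be the first time at which $|Z-z_0|=T^{3/10}$. On regular paths $v_*\to\infty$, by Gronwall's lemma. By (\ref{xi}) with $s=0$, with probability $1-o(1)$ we have $v_*\le t/4$, and $\xi_{v_*}$ has the sign of $\ell\cdot y+X_\infty$. The sign is therefore positive with probability $\Phi(\ell\cdot y)+o(1)$.

At time $v_*$ the stable part of $Z-z_0$ is $O(T^{1/3})\ll|\xi|$. Measure it in a norm which the linear flow contracts. As long as it is at most $|\xi|$, a unit time step in $\mathcal U_0$ multiplies $\xi$ by $\mathrm{e}^\mu$ and contracts the stable part, up to errors $O(\delta|\xi|+T^{1/3})$. For small $\delta$ this situation persists. So $\xi$ keeps its sign and grows geometrically until the path leaves $\mathcal U_0$, which takes a time $O(|\log T|)$. Centered at the exit time, the path inside $\mathcal U_0$ approaches $\zeta_2$ if the sign is positive and $\zeta_1$ if it is negative.

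If $\varphi=H$ near $\zeta_j$, the path continues along $\zeta_j$, meets only $q=0$, and is trapped at $z_j$ before time $t/2$. Locally uniform convergence and the tail estimate after (\ref{hyp}) show that its weight is $\mathrm{e}^{\lambda I_j}+o(1)$. In the remaining case, $j=2$ and $V_2<0$, the path cannot be good for small $T$. For a limit of good paths would be $\zeta_2$ with $q=0$ along it, contrary to (iii). This proves (\ref{wsad}) and completes the proof of Lemma 3.

\end{document}
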